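\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{surjthm}{Surjectivity Theorem}
\newtheorem*{bettithm}{Betti Number Theorem}
\newtheorem*{perfthm}{Perfection Theorem}
\newtheorem*{morseeq}{Morse equalities}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\CC{\mathbb C}\def\RR{\mathbb R}\def\PP{\mathbb P}\def\FF{\mathbb Z_2}
\def\lie#1{\mathfrak{#1}}
\def\liek{\lie k}\def\liep{\lie p}\def\lieq{\lie q}\def\liea{\lie a}
\def\lieb{\lie b}\def\liec{\lie c}\def\lieg{\lie g}\def\lieu{\lie u}
\def\im{\mathrm i}
\def\mup{\mu_{\liep}}\def\etap{\eta_{\liep}}
\def\Mp{\mathcal M_{\liep}}\def\Cp{\mathcal C_{\liep}}
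\def\XX{\mathcal X}\def\DD{\mathcal D}\def\HH{\mathcal H}
\def\quot#1#2{{#1/\!\!/#2}}
\def\norm#1{\lVert#1\rVert}
\def\eps{\varepsilon}
\DeclareMathOperator{\grad}{grad}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PGL}{PGL}

\title[Cohomology of real quotients]{Cohomology of quotients by real reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a real reductive algebraic group $G=K\exp\liep$ act on a compact real
submanifold $X$ of a K\"ahler manifold, with gradient map $\mup\colon X\to\liep$.
If $G$ acts freely on the semistable points, we prove that the Kirwan map
$H_K^*(X;\FF)\to H^*(\quot XG;\FF)$ is surjective, we determine its kernel, and we
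give a closed formula for the mod $2$ Betti numbers of $\quot XG$. Nothing is
assumed about the type of $G$ or about the unstable points, and $\norm\mup^2$ need
not be equivariantly perfect. The results extend to a class of non-free actions and
to real loci of compact Hamiltonian manifolds. We also give a condition under which
the Morse inequalities of Heinzner, Schwarz and St\"otzel are equalities.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to compute the cohomology of quotients by real reductive
groups. For complex reductive groups Kirwan \cite{Kirwan} did this by means of an
equivariantly perfect stratification. Heinzner, Schwarz and St\"otzel \cite{HSS}
constructed the stratification for real reductive groups and found that it is in
general not perfect. We show that, with coefficients in $\FF=\mathbb Z/2$, the
cohomology of a free quotient by a real reductive algebraic group can be computed
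nevertheless.

Our setting is that of \cite{HSS}. Let $U$ be a compact Lie group whose
complexification $U^\CC$ acts holomorphically on a K\"ahler manifold $Z$. We assume
that the $U$-action is Hamiltonian, and we use an invariant inner product to regard
the moment map as a map $\mu\colon Z\to\im\lieu$. Let $G=K\exp\liep$ be a closed
compatible subgroup of $U^\CC$, so that $K=G\cap U$ and $\liep=\lieg\cap\im\lieu$.
Let $X\subset Z$ be a compact $G$-stable $C^\infty$ submanifold. The
$\liep$-component $\mup\colon X\to\liep$ of $\mu$ is the \emph{gradient map}. We put
$\mu^\beta:=\langle\mu,\beta\rangle$, $\etap:=\frac12\norm\mup^2$ and
$\Mp:=\mup^{-1}(0)$, and $\Cp$ is the critical set of $\etap$. The quotient
$\quot XG$ of the set of semistable points is homeomorphic to $\Mp/K$ (\cite{HS}).
Unless we say otherwise, cohomology is sheaf cohomology with coefficients in $\FF$,
and $P_t^K$ is the $K$-equivariant Poincar\'e series. The \emph{Kirwan map} is the
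restriction
\[
\kappa\colon H_K^*(X)\to H_K^*(\Mp).
\]
If $K$ acts freely on $\Mp$, then its target is $H^*(\quot XG)$.

For $\beta\in\liep$ let $T_\beta\subset U$ be the closure of $\exp(\im\RR\beta)$, let
$X^\beta$ be the set of $T_\beta$-fixed points in $X$, and let $K^\beta$ be the
centralizer of $\beta$. An element of order two in one of the tori $T_\beta$ is
called a \emph{split involution}. We say that $G$ is \emph{full} if it contains all
split involutions. This holds if $G$ is a real algebraic subgroup of $U^\CC$. In any
case $G$ has finite index in a full group which still stabilizes $X$
(Remark~\ref{rem:full}).

Let $G$ be full. We call a $K$-stable subset $\mathcal N$ of $X$ \emph{tame} if the
following holds. Whenever $\eps$ is a split involution and $Y$ is a connected
component of $X^\eps$ which meets $\mathcal N$, there is a $\gamma\in\liep$ such that
\begin{equation}\label{eq:tame}
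\eps\in T_\gamma,\qquad Y\subset X^\gamma,\qquad
\{k\in K^\eps: kY=Y\}\subset K^\gamma .
\end{equation}
If $K$ acts freely on $\mathcal N$, then there is no such $Y$ and $\mathcal N$ is
tame. This is the main case.

For $\beta\in\liep$ let $I_\beta\subset H^*_{K^\beta}(X)$ be the ideal of classes
which vanish on $\{x\in X:\mu^\beta(x)\le0\}$, and let
$\ind_\beta\colon H^*_{K^\beta}(X)\to H^*_K(X)$ be integration over the fiber
$K/K^\beta$. In Section~\ref{sec:main} we prove the following two results.

\begin{surjthm}
Assume that $G$ is full and that $K$ acts freely on $\Mp$ or, more generally, that
$\Mp$ is tame. Then $\kappa$ is surjective and
\[
H_K^*(\Mp)\cong H_K^*(X)\Big/\sum_{\beta\in\liep}\ind_\beta(I_\beta).
\]
\end{surjthm}

Let $\liea\subset\liep$ be a maximal abelian subspace and $W:=N_K(\liea)/Z_K(\liea)$.
The $\liea$-component of $\mu$ maps $X^\liea:=\bigcap_{\beta\in\liea}X^\beta$ onto a
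finite set $\mathcal V$. Choose a finite $W$-stable arrangement of affine hyperplanes
in $\liea$ which includes the hyperplanes $\langle v,\cdot\rangle=1$ for
$0\neq v\in\mathcal V$. It divides $\liea$ into relatively open convex cells. We take
it so fine that $\{0\}$ is a cell and that $K^\beta$ is constant on each cell. Let
$\Sigma$ be a set of representatives for the $W$-orbits of \emph{bounded} cells, and
choose a point $\beta_\sigma$ in each $\sigma\in\Sigma$. Let $X^\beta_m$ be the union
of the components of $X^\beta$ along which $\mu^\beta|X$ has Morse index $m$ and value
at least $1$, and set
\[
q_\beta(t):=\sum_m t^{\,m-\dim K/K^\beta}\,P_t^{K^\beta}(X^\beta_m).
\]

\begin{bettithm}
Under the assumptions of the Surjectivity Theorem,
\[
P_t^K(\Mp)=P_t^K(X)-\sum_{\sigma\in\Sigma}(-1)^{\dim\sigma}q_{\beta_\sigma}(t).
\]
\end{bettithm}

Let $S_\beta$ be the strata of \cite{HSS}, indexed by the $K$-orbits in $\mup(\Cp)$,
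and let $S_{\beta,m}$ be the part of $S_\beta$ of codimension $m$. In
Section~\ref{sec:morse} we obtain

\begin{morseeq}
If $G$ is full and $\Cp$ is tame, then
$P_t^K(X)=\sum_{\beta,m}t^mP_t^K(S_{\beta,m})$.
\end{morseeq}

This explains the counterexample in \cite[\S9]{HSS}, where $\SL_2(\RR)$ acts on
$\PP_1(\CC)$. The split involution $-1$ violates \eqref{eq:tame}, and the same
stratification is perfect for $\GL_2(\RR)$ (Example~\ref{ex:flags}). On the other
hand, there are free quotients for which the Morse equalities are false
(Example~\ref{ex:notperfect}). So the first two theorems cannot be deduced from
perfection of the stratification.

The starting point of the proofs is the following result of
Section~\ref{sec:perfect}, in which $G$ need not be full.

\begin{perfthm}
For every $\beta\in\liep$ the function $\mu^\beta$ is a $\FF$-perfect Morse--Bott
function on $X$. In particular $\dim H^*(X)=\dim H^*(X^\beta)$.
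\end{perfthm}

The closest earlier results concern the case where $X$ is the real locus of an
antisymplectic involution. There the Perfection Theorem is due to Duistermaat
\cite{Duistermaat}. For a torus, Goldin and Holm \cite{GH} proved surjectivity and
found the kernel, in the form given by Tolman and Weitsman \cite{TW} in the
symplectic case. Besides freeness they assume that $X$ has no ``$2$-torsion points''
at any level of $\mu$. Baird and Heydari \cite{BH} proved Morse equalities, and hence
surjectivity and a recursion for the Betti numbers, for non-abelian groups. They
assume that the action is ``$2$-primitive'' and that all the groups $K^\beta$ have a
cohomological ``free extension property''. These hypotheses ensure that the Euler
classes of the unstable strata are not zero divisors, as in \cite{AB}. Our proofs apply
to compact real loci, K\"ahler or not, and show that for free quotients all three
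hypotheses can be dropped (Corollary~\ref{cor:reallocus}). Baird and Heydari also
allow non-compact manifolds with proper moment map, which we do not treat.

For $X=Z$ and connected $G=U^\CC$, Pomerleano and Teleman \cite{PT} have proved
integral surjectivity for free quotients with no condition on the unstable points.
They restore perfection by passing to Morava $K$-theory. That argument uses complex
orientations, which the real strata do not have.

Our method is different. We write $\etap(x)$ as the maximum over $\beta\in\liep$ of
$\mu^\beta(x)-\frac12\norm\beta^2$, a device familiar from \cite{Witten}. A cell
decomposition of $\liea/W$ then gives a spectral sequence whose first page is built
from the manifolds $X^\beta$. Related constructions are used for systems of real
quadrics \cite{AL} and for period domains \cite{Orlik}. The main point is that this
first page is acyclic. A cell of dimension $p$ supplies $p$ independent split
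involutions, and so by a theorem of Duflot \cite{Duflot} it contributes a module of
depth at least $p$. This is what the acyclicity lemma of Peskine and Szpiro \cite{PS}
requires. The fixed points of involutions away from $\Mp$, about which we assume
nothing, are disposed of by a separate Vanishing Theorem.

\section{Gradient maps and split involutions}\label{sec:systems}

Our proofs pass to fixed point sets and to quotient groups, so we first isolate the
properties which survive these operations. Manifolds have no boundary, but their
components may have different dimensions. For a torus $T$ we write $T[m]$ for its
$m$-torsion subgroup.

Let $U$ be a compact Lie group with an invariant inner product on $\im\lieu$. Let $Z$
be a manifold with a $U$-action and an invariant Riemannian metric, and let
$\mu\colon Z\to\im\lieu$ be smooth and equivariant. Let $K\subset U$ be a closed
subgroup, $\liep\subset\im\lieu$ a $K$-stable subspace with
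$[\liep,\liep]\subset\liek$, and $X\subset Z$ a compact $K$-stable submanifold. The
notation of the introduction makes sense for these data. We call
$\XX=(K,\liep,X)$ a \emph{gradient system} if the following hold for all
$\beta\in\liep$.
\begin{enumerate}
\item[(M)] The vector field $\grad\mu^\beta$ is tangent to $X$, and $\mu^\beta|X$ is a
Morse--Bott function with critical set $X^\beta$.
\item[(R)] If $x\in X$, $g\in T_\beta$ and $g^2x=x$, then $gx\in X$.
\end{enumerate}
The system is \emph{full} if $K$ contains all split involutions.

We use the standard facts about the Cartan decomposition $\lieg=\liek\oplus\liep$.
The connected subgroup $K_1\subset K$ with Lie algebra $[\liep,\liep]$ satisfies
$K_1\cdot\liea=\liep$. The group $W$ is finite, $\liep/K=\liea/W$, and only finitely
many groups $K^\beta$ occur for $\beta\in\liea$. If $\lieb\subset\liep$ is an abelian
subspace, then the closure of $\exp\im\lieb$ equals $T_\gamma$ for generic
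$\gamma\in\lieb$, and we set $X^\lieb:=X^\gamma$.

\begin{proposition}\label{prop:root}
In the K\"ahler setting of the introduction, $(K,\liep,X)$ is a gradient system.
\end{proposition}

\begin{proof}
For (M) see \cite[\S\S2, 4]{HSS} or \cite[\S2]{BW}; the gradient flow is the action of
$\exp r\beta$, $r\in\RR$. Let $x$ and $g$ be as in (R). By (M), the point
$\exp(r\beta)x$ tends to some $y\in X^\beta$ as $r\to-\infty$. Choose a
$T_\beta$-equivariant holomorphic chart which identifies a neighborhood of $y$ with a
ball in $V:=T_y(Z)$. Write $V=\bigoplus V_\lambda$, where $T_\beta$ acts on
$V_\lambda$ by the character $\chi_\lambda$ with
$\chi_\lambda(\exp\im r\beta)=e^{\im r\lambda}$. Since the chart is holomorphic, the
vector field of $\beta$ becomes the linear field which is multiplication by $\lambda$
on $V_\lambda$.

The real subspace $V':=T_y(X)$ and its orthogonal complement $V''$ are
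$\beta$-stable. Near $0$, the manifold $X$ is the graph of a smooth map
$\psi=\sum\psi_\lambda$ from a ball in $V'$ to $V''$, and tangency means that
$d\psi_w(\beta w)=\beta\psi(w)$. Let $V'_+\subset V'$ be the sum of the eigenspaces
with $\lambda>0$. For small $w\in V'_+$ we obtain
\[
\psi_\lambda(w)=e^{-r\lambda}\psi_\lambda(e^{r\beta}w),\qquad r\le0.
\]
Every Taylor polynomial of $\psi_\lambda|V'_+$ satisfies the same identity, and so
does the remainder. If the order is large, then letting $r\to-\infty$ shows that the
remainder is zero. Let $w_j$ be coordinates on $V_+'$ with respect to an orthonormal
eigenbasis with eigenvalues $\lambda_j$. We have shown that $\psi_\lambda|V_+'$ is a
linear combination of monomials $\prod w_j^{n_j}$ with $\sum n_j\lambda_j=\lambda$.
For these exponents $\prod\chi_{\lambda_j}^{n_j}=\chi_\lambda$.

As $\exp r\beta$ stabilizes $X$ and commutes with $g$, we may replace $x$ by
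$\exp(r\beta)x$ with $r\ll0$. Then $x=w+\psi(w)$ with $w\in V_+'$. If $w_j\ne0$, then
$x$ has a nonzero component in $V_{\lambda_j}$, and $g^2x=x$ gives
$\chi_{\lambda_j}(g)=\pm1$. Hence $gw\in V'_+$ and $\psi(gw)=g\psi(w)$, so that
$gx\in X$.
\end{proof}

\begin{example}\label{ex:reallocus}
Let $Z$ be a compact Hamiltonian $U$-manifold with an antisymplectic involution
$\tau$, and let $\phi$ be an involution of $U$ with $\tau(uz)=\phi(u)\tau(z)$ and
$\mu\circ\tau=-\phi\circ\mu$. Put $X=Z^\tau$, $K=U^\phi$ and
$\liep=\im\lieu^{-\phi}$, and choose the metrics invariant under $\tau$ and $\phi$.
For $\beta\in\liep$ the Morse--Bott function $\mu^\beta$ on $Z$ is $\tau$-invariant,
which gives (M). Since $\phi$ acts on $T_\beta$ by inversion, $g^2x=x$ implies
$\tau(gx)=g^{-1}x=gx$, and $T_\beta[2]\subset K$. So we have a full gradient system.
\end{example}

From now on $\XX$ is an arbitrary gradient system.

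\begin{lemma}\label{lem:rootp}
Let $\beta,\xi\in\liep$ and $g\in T_\beta$. If $g^2\xi=\xi$, then $g\xi\in\liep$.
\end{lemma}

\begin{proof}
Write $\xi$ as a sum of nonzero eigenvectors $\xi_\lambda\in\lieg$ of $\ad\beta$ with
distinct eigenvalues. Then $g$ multiplies each $\xi_\lambda$ by a complex number whose
square is $1$. Hence $g\xi\in\lieg\cap\im\lieu=\liep$.
\end{proof}

\begin{remark}\label{rem:full}
Let $F$ be the $2$-torsion subgroup of the closure of $\exp\im\liea$. Every split
involution is $K$-conjugate into $F$. If we diagonalize $\liea$ in a faithful
representation, then the real Zariski closure of $\exp\liea$ consists of the real
diagonal matrices satisfying certain monomial relations, and it contains $F$. Thus
real algebraic groups are full. In general, $F$ stabilizes $X$ by (R). It acts by
signs on the root spaces of $\lieg$, so it normalizes $\liep$ and the identity
component $K^0$. Since $K=K^0N_K(\liea)$ and $N_K(\liea)$ normalizes $F$, the set $KF$
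is a group, and $(KF,\liep,X)$ is full.
\end{remark}

\begin{lemma}\label{lem:operations}
The following are gradient systems, and they are full if $\XX$ is.
\begin{enumerate}
\item $\XX^E:=(K^E,\liep^E,X^E)$ for a finite subgroup $E\subset K$. Its function
$\eta_{\liep^E}$ is the restriction of $\etap$ and has critical set $\Cp\cap X^E$.
\item $(K_Y,\liep,Y)$ for a component $Y$ of $X$ with stabilizer $K_Y$.
\item $(K,\liep_1,X)$ for a $K$-stable subspace $\liep_1\subset\liep$.
\end{enumerate}
\end{lemma}

\begin{proof}
The gradient of an $E$-invariant function is tangent to the fixed point set, and an
invariant Morse--Bott function restricts to a Morse--Bott function there. Moreover
$\mup(X^E)\subset\liep^E$, and $T_\beta$ commutes with $E$ for $\beta\in\liep^E$. This
gives (1). In (R), the gradient trajectories of $\mu^\beta$ through $x$ and $gx$ have
the same limit, so these points lie in the same component of $X$. This gives (2), and
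(3) is clear.
\end{proof}

The next lemma divides by the kernel of the action and adds the split involutions of
the quotient group.

\begin{lemma}\label{lem:effective}
Assume that there is no $\beta\ne0$ in $\liep$ with $[\beta,\liep]=0$ and
$X^\beta=X$. Then there is a full gradient system $(K',\liep,X)$, with the same map
$\mup$, the same abelian subspaces and the same sets $X^\beta$, such that
\begin{enumerate}
\item $K'$ acts faithfully on $X\times\liep$,
\item $K$ acts on $X\times\liep$ through a homomorphism $K\to K'$, and
\item $K$ and $K'$ have the same orbits in $\liep$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $U$ is topologically generated by $K$ and $\exp\im\liep$. Then the
subalgebra $\lieu_1:=[\liep,\liep]+\im\liep$ is $U$-stable, and we may replace $\mu$ by
its projection to $\im\lieu_1$. Let $N\subset U$ be the group which fixes $X$ and
$\liep$ pointwise. It is normalized by $K$ and centralized by $\exp\im\liep$, so it is
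normal. The center of $\lieu_1$ is $\im\{\beta\in\liep:[\beta,\liep]=0\}$, and it
contains $\lie n\cap\lieu_1$. Our assumption therefore gives $\lie n\cap\lieu_1=0$.
So $\lieu_1$ embeds equivariantly into $\lieu/\lie n$, and we extend the inner product.

Now replace $U$ by $U/N$ and $Z$ by $Z^N$. Let $K'\subset U/N$ be the group of elements
which stabilize $X$ and each $K$-orbit in $\liep$. The new tori are the images of the
$T_\beta$. Hence (M) and (R) persist, and (1)--(3) hold by construction. A split
involution of the new system is the image of some $g\in T_\beta$ with $g^2\in N$. By
(R) and Lemma~\ref{lem:rootp}, $g$ stabilizes $X$ and $\liep$. It normalizes $K_1$ and
fixes a maximal abelian subspace containing $\beta$ pointwise. Therefore it stabilizes
every $K_1$-orbit in $\liep$, and its image lies in $K'$.
\end{proof}

\section{Equivariant homology and depth}\label{sec:homology}

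Here we collect the known results which we need. By a $K$-space we mean a locally
closed $K$-stable subset $Y$ of a compact $K$-manifold with $\dim H_c^*(Y)<\infty$.
Let $\DD_K$ be the bounded $K$-equivariant derived category of a point with
coefficients in $\FF$ (\cite{BL}). Let $M(Y)\in\DD_K$ be the dual of the complex of
compactly supported cochains of $Y$. Then $h_j^K(Y):=\Hom(\FF[j],M(Y))$ is equivariant
Borel--Moore homology, a finitely generated module over $H^*(BK)$. Concretely,
\begin{equation}\label{eq:borel}
h_j^K(Y)=H_c^{j+e}(Y\times^KV)^*,\qquad e=\dim V/K,
\end{equation}
where $V$ is a sufficiently highly connected compact free $K$-manifold. No
orientations are needed in the following standard properties.
\begin{enumerate}
\item[(H1)] A closed $K$-subspace $Y'\subset Y$ gives a distinguished triangle
$M(Y')\to M(Y)\to M(Y\setminus Y')\to$. A surjection of compact $K$-spaces with
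acyclic fibers induces an isomorphism. The K\"unneth and Thom isomorphisms hold.
\item[(H2)] Let $\Pi$ be a compact $K$-manifold of pure dimension $n$. Then
$\Hom(M(\Pi),D)\cong\Hom(\FF[n],M(\Pi)\otimes D)$ naturally in $D\in\DD_K$. For closed
$Y'\subset Y\subset\Pi$ we have
$h^K_{n-i}(Y\setminus Y')=H_K^i(\Pi\setminus Y',\Pi\setminus Y)$.
\item[(H3)] A homomorphism $L\to K$ gives an additive functor $\DD_K\to\DD_L$ which
takes $M(Y)$ to $M(Y)$. For $L\subset K$ there is an additive functor
$\DD_L\to\DD_K$ which takes $M(Y)$ to $M(K\times^LY)$, and
$h^K_{j+\dim K/L}(K\times^LY)=h^L_j(Y)$.
\end{enumerate}

Embed $K$ into an orthogonal group $O=\mathrm O(d)$ with diagonal subgroup $\Delta$.
For a subgroup $E\subset\Delta$, the centralizer $O^E$ is a product of orthogonal
groups. The polynomial ring $\Lambda:=H^*(B\Delta)$ in $d$ variables is finite and free
over $R_E:=H^*(BO^E)$, and in particular over $R:=H^*(BO)$. For a closed subgroup
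$L\subset O^E$ and an $L$-space $Y$, the flag bundle theorem gives, up to a shift of
degrees,
\begin{equation}\label{eq:flag}
h_*^\Delta(O^E\times^LY)\cong\Lambda\otimes_{R_E}h_*^L(Y).
\end{equation}

For a prime ideal $\lieq\subset\Lambda$ let $E=E(\lieq)\subset\Delta$ be the common
kernel of the characters which lie in $\lieq\cap H^1(B\Delta)$. Then $\lieq$ has height
at least $d-\rk E$, and $E$ is trivial only if $\lieq$ is the ideal $\lie m$ of elements
of positive degree. The set $(O/K)^E$ consists of finitely many orbits $O^Eo_iK$. Put
$E_i:=o_i^{-1}Eo_i\subset K$, and embed $K^{E_i}$ into $O^E$ by conjugation with $o_i$.
The following is a form of Quillen's localization \cite{Quillen}.

\begin{lemma}\label{lem:localization}
For $K$-spaces $Y$ there is an isomorphism of $\Lambda_\lieq$-modules
\[
\bigl(\Lambda\otimes_Rh_*^K(Y)\bigr)_\lieq\cong
\bigoplus_i\bigl(\Lambda\otimes_{R_E}h_*^{K^{E_i}}(Y^{E_i})\bigr)_\lieq
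\]
which is compatible with the long exact sequences coming from \textup{(H1)}.
\end{lemma}

\begin{proof}
A subgroup of $\Delta$ which does not contain $E$ is killed by a character outside
$\lieq$. By the localization theorem (see \cite[Chapter~3]{AP}), the inclusion of the
$E$-fixed points in $O\times^KY$ therefore induces an isomorphism on
$(h_*^\Delta)_\lieq$. The fixed point set is
$\bigsqcup_iO^E\times^{K^{E_i}}Y^{E_i}$. Now apply \eqref{eq:flag}.
\end{proof}

The depth of a finitely generated graded module is taken with respect to the ideal of
elements of positive degree, and $\depth0=\infty$. It is unchanged by restriction of
scalars along a finite homomorphism and by finite free extension of scalars.

\begin{lemma}[Duflot \cite{Duflot}, see also \cite{BrotoHenn}]\label{lem:duflot}
Let $C$ be a compact $L$-manifold and $A$ a central elementary abelian $2$-subgroup of
$L$ which acts trivially on $C$. Then $\depth h_*^L(C)\ge\rk A$.
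\end{lemma}

\begin{proof}
Embed $L$ into $O$ so that $A\subset\Delta$, and write $\Delta=A\times A'$. Then
$L\subset O^A$, and $A$ acts trivially on $C':=O^A\times^LC$. By \eqref{eq:flag},
$\Lambda\otimes_{R_A}h_*^L(C)\cong H^*(BA)\otimes h_*^{A'}(C')$. The generators of
$H^*(BA)$ form a regular sequence on this module.
\end{proof}

\begin{lemma}[Acyclicity Lemma {\cite[1.8]{PS}}]\label{lem:PS}
Let $0\to N_r\to\dots\to N_0$ be a complex of finitely generated modules over a
noetherian local ring. Assume that for each $p>0$ we have $\depth N_p\ge p$ and that
$H_p(N_\bullet)$ has finite length. Then $H_p(N_\bullet)=0$ for $p>0$.
\end{lemma}

\section{Fixed points and perfection}\label{sec:perfect}

Let a torus $T$ act on a manifold, and let $Y$ be a compact submanifold which has
property (R) with respect to $T$. Let $Y(k)$ be the set of points of $Y$ fixed by
$T[2^k]$. By (R) the finite group $T[2^{k+1}]$ acts on $Y(k)$, and its fixed point set
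is $Y(k+1)$. Only finitely many isotropy groups occur on $Y$ and
$\bigcup_kT[2^k]$ is dense in $T$. So we have a finite tower of submanifolds
\begin{equation}\label{eq:tower}
Y=Y(0)\supset Y(1)\supset\dots\supset Y(k)=Y^T .
\end{equation}
Applying Smith theory to such a tower is Duistermaat's idea \cite{Duistermaat}.

\begin{lemma}\label{lem:commuting}
If $\beta,\gamma\in\liep$ commute, then $\mu^\gamma|X^\beta$ is a Morse--Bott function
with critical set $X^\beta\cap X^\gamma$. The function $\etap$ has only finitely many
critical values.
\end{lemma}

\begin{proof}
The function $\mu^\gamma$ is $T_\beta$-invariant, so the first assertion follows by
restricting it along the tower \eqref{eq:tower} for $T_\beta$. Let $x\in\Cp$. We may
assume that $\beta:=\mup(x)\in\liea$. Since $d\mu^\beta(x)=d\etap(x)=0$, we have
$\beta\in\lieb:=\{\xi\in\liea:x\in X^\xi\}$, and $\beta$ is the $\lieb$-component of
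$\mu(x)$. This component is locally constant on the compact manifold $X^\lieb$, and
only finitely many $\lieb$ occur.
\end{proof}

Let $f$ be an $L$-invariant Morse--Bott function on a compact $L$-manifold. We say that
$f$ \emph{splits over $L$} if for all $a<b$ the morphism
$M(\{f\ge b\})\to M(\{f\ge a\})$ has a left inverse in $\DD_L$. If $[a,b)$ contains
exactly one critical value, then Morse--Bott theory and the Thom isomorphism give
\begin{equation}\label{eq:split}
M(\{a\le f<b\})\cong\bigoplus_CM(C)[m_C].
\end{equation}
Here $C$ runs through the $L$-orbits of critical components with $a\le f(C)<b$, and
$m_C$ is the index of $-f$ along $C$. If $f$ splits, then it is perfect and
\eqref{eq:split} holds for all $a<b$.

\begin{proposition}\label{prop:split}
Let $T$ and $Y$ be as above, and let $L$ be a compact Lie group whose action commutes
with $T$ and stabilizes $Y$. Assume that $Y=Y_0\supset\dots\supset Y_r=Y^T$, where
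$Y_{i+1}$ is the critical set of an $L$-invariant Morse--Bott function $f_i$ on $Y_i$.
Then every $f_i$ splits over $L$.
\end{proposition}

\begin{proof}
Let $V$ be any compact free $L$-manifold. The $2$-group $T[2^{k+1}]$ acts on
$Y(k)\times^LV$ with fixed point set $Y(k+1)\times^LV$. Smith's inequality gives
\[
\dim H^*(Y\times^LV)\ge\dim H^*(Y^T\times^LV).
\]
The Morse inequalities give $\dim H^*(Y_i\times^LV)\le\dim H^*(Y_{i+1}\times^LV)$. So
equality holds throughout, and $f=f_i$ is perfect on $Y_i\times^LV$.

Let $\Pi$ be any compact $L$-manifold. Replacing $V$ by $\Pi\times V$ and using
\eqref{eq:borel}, we see that
$h_*^L(\Pi\times\{f\ge b\})\to h_*^L(\Pi\times\{f\ge a\})$ is injective. By (H2), the
connecting morphism
\[
\delta\colon M(\{a\le f<b\})\to M(\{f\ge b\})[1]
\]
therefore kills every morphism from a shift of $M(\Pi)$. If $[a,b)$ contains only one
critical value, then the source of $\delta$ is a sum of such objects by
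\eqref{eq:split}, and hence $\delta=0$. The general case follows by composing the
resulting left inverses.
\end{proof}

The next result contains the Perfection Theorem.

\begin{theorem}\label{thm:perfect}
For $\beta\in\liep$ the function $\mu^\beta|X$ splits over $K^\beta$. If
$\lieb\subset\liep$ is an abelian subspace containing $\beta$ and $c\in\RR$, then
\[
\dim H^*(X\cap\{\mu^\beta\ge c\})=\dim H^*(X^\lieb\cap\{\mu^\beta\ge c\}).
\]
\end{theorem}

\begin{proof}
For the first assertion apply Proposition~\ref{prop:split} to $X\supset X^\beta$. For
the second, apply it with trivial $L$ to $X\supset X^\beta\supset X^\gamma$, where
$\gamma\in\lieb$ is generic (Lemma~\ref{lem:commuting}). This shows that
$\dim H^*(C)=\dim H^*(C\cap X^\lieb)$ for each component $C$ of $X^\beta$. Now use
\eqref{eq:split}.
\end{proof}

We also need a family of auxiliary manifolds. For $\gamma\in\liep$ set
\[
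\Pi_\gamma:=\{(\xi,x):\xi\in\liep\cap U\cdot\gamma,\ x\in X^\xi\}
\subset\im\lieu\times Z.
\]
Since $\liea\cap U\cdot\gamma$ is finite, this is a finite disjoint union of compact
$K$-manifolds $K\times^{K^\xi}X^\xi$. One of them is $K\times^{K^\gamma}X^\gamma$.

\begin{lemma}\label{lem:test}
Let $\beta,\gamma\in\liep$. In $\DD_{K^\beta}$ the object $M(\Pi_\gamma)$ is a sum of
shifts of objects $M(C')$, where each $C'$ is a compact $K^\beta$-stable submanifold of
$\Pi_\gamma$ which is fixed pointwise by $T_\beta$.
\end{lemma}

\begin{proof}
By (R) and Lemma~\ref{lem:rootp}, $\Pi_\gamma$ has property (R) with respect to
$T_\beta$. The height function $\langle\cdot,\beta\rangle$ on a $K$-orbit in $\liep$ is
Morse--Bott, and its critical set consists of the finitely many $K^\beta$-orbits of
elements commuting with $\beta$ (\cite{DKV}). Hence
$f_0(\xi,x):=\langle\xi,\beta\rangle$ is Morse--Bott on $\Pi_\gamma$, and its critical
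set $Y_1$ is a finite union of manifolds $K^\beta\times^{K^\beta\cap K^\xi}X^\xi$ with
$[\xi,\beta]=0$. By Lemma~\ref{lem:commuting}, $f_1(\xi,x):=\mu^\beta(x)$ is
Morse--Bott on $Y_1$, and its critical set is the set of $T_\beta$-fixed points in
$\Pi_\gamma$. Apply Proposition~\ref{prop:split} and \eqref{eq:split}.
\end{proof}

\section{The complex of half-spaces}\label{sec:complex}

On $X\times\liep$ we have the $K$-invariant function
\[
\Phi(x,\beta):=\mu^\beta(x)-\tfrac12\norm\beta^2
=\etap(x)-\tfrac12\norm{\beta-\mup(x)}^2 .
\]
The set $B^c:=\{\Phi\ge c\}$ is compact, and it projects onto $\{\etap\ge c\}$ with
closed balls as fibers. Fix $-\infty<a<b\le\infty$ and put $B:=B^a\setminus B^b$, where
$B^\infty=\emptyset$. By (H1),
\begin{equation}\label{eq:legendre}
M(B)\cong M(\{a\le\etap<b\}).
\end{equation}
We now use the other projection $B\to\liep$. We write $B|Y$ for the part of $B$ over a
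subset $Y\subset\liep$ and $B_\beta\subset X$ for the fiber over $\beta$, and similarly
for $B^c$. Note that $B^c_\beta$ is the inverse image under $\mup$ of a half-space if
$\beta\ne0$.

Let $Q\subset\liep$ be a closed ball about $0$ with $B^a\subset X\times Q$. A finite
filtration $\emptyset=Q_{-1}\subset Q_0\subset\dots\subset Q_r=Q$ by closed $K$-stable
sets is called \emph{adapted} if each $Q_p\setminus Q_{p-1}$ is a finite topological
sum of sets $K\cdot s$, where the \emph{cells} $s$ have the following properties.
\begin{enumerate}
\item $s$ is homeomorphic to $\RR^p$ and spans an abelian subspace $\lieb$ of $\liep$.
\item $K^s:=K^\beta$ is the same for all $\beta\in s$, and $K/K^s\times s\to K\cdot s$
is a homeomorphism.
\item For $c=a,b$, the set $B^c_\beta\cap X^\lieb$ is the same for all $\beta\in s$.
\end{enumerate}

Adapted filtrations exist. Label $\beta\in\liea$ by the group $K^\beta$ and the two sets
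$\{v\in\mathcal V:\langle v,\beta\rangle-\frac12\norm\beta^2\ge c\}$, $c=a,b$. There are
finitely many labels, and they are upper semicontinuous in $\beta$. Choose a
semialgebraic triangulation of $(Q\cap\liea)/W=Q/K$, with $0$ as a vertex, such that the
$W$-orbit of the label is constant on each open simplex. Each open simplex lifts to a
cell $s\subset\liea$, and by semicontinuity the label is constant on $s$. Let $Q_p$ be
the inverse image of the $p$-skeleton. Property (3) holds because every component of
$X^\lieb$ meets $X^\liea$ (Lemma~\ref{lem:commuting}), and $\mu^\beta$ is constant on it
for $\beta\in\lieb$.

For an adapted filtration set
\[
D_p=D^{a,b}_p:=M\bigl(B|(Q_p\setminus Q_{p-1})\bigr)[-p].
\]
The connecting morphisms make $D_\bullet$ a complex in the additive category $\DD_K$.

\begin{lemma}\label{lem:terms}
Choose any point $\beta(s)$ in each cell $s$. Then
\[
D_p\cong\bigoplus_{\dim s=p}M\bigl(K\times^{K^s}B_{\beta(s)}\bigr),
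\]
and $M(B_{\beta(s)})\in\DD_{K^s}$ is a sum of shifts of objects $M(C)$, where each $C$
is a $K^s$-stable union of components of $X^{\beta(s)}$. The sequence of complexes
$0\to D_\bullet^{b,\infty}\to D_\bullet^{a,\infty}\to D_\bullet^{a,b}\to0$ is split
exact in each degree.
\end{lemma}

\begin{proof}
Consider the proper map $\pi\colon B^c|s\to s$ for $c=a,b$. By
Theorem~\ref{thm:perfect}, the sheaf $\bigoplus_qR^q\pi_*\FF$ is a quotient of the
constant sheaf $H^*(X)$, and by (3) its stalks all have the same dimension. So it is
constant. As $s$ is contractible, the equivariant complex $R\pi_*\FF$ is the pull-back
of an object of $\DD_{K^s}$. The same then holds for the direct image with compact
supports of $B|s$. This gives $M(B|s)\cong M(B_{\beta(s)})[p]$, compatibly with the
corresponding isomorphisms for $B^a$ and $B^b$. The lemma now follows from (H3),
Theorem~\ref{thm:perfect} and \eqref{eq:split}.
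\end{proof}

Let $\Pi$ be a compact $K$-manifold. The filtration gives a spectral sequence of
$H^*(BK)$-modules
\begin{equation}\label{eq:ss}
E^1_{p,q}=\Hom\bigl(\FF[q],M(\Pi)\otimes D_p\bigr)\ \Longrightarrow\
h^K_{p+q}\bigl(\Pi\times\{a\le\etap<b\}\bigr).
\end{equation}
We write $E^1_p:=\bigoplus_qE^1_{p,q}$ and
\[
\HH_p(\XX;\Pi)=\HH^{a,b}_p(\XX;\Pi):=\bigoplus_qE^2_{p,q},
\]
and we omit $\Pi$ if it is a point. These modules do not depend on the ball or on the
filtration. To see this, let $V$ be as in \eqref{eq:borel} and put
$\mathcal F^q:=R^{q+e}\pi_!\FF$ for $\pi\colon(\Pi\times B)\times^KV\to\liep/K$. By the
proof of Lemma~\ref{lem:terms}, this sheaf is constant on the cells. Hence
$E^1_{\bullet,q}$ is dual to its cellular cochain complex, and
\begin{equation}\label{eq:leray}
E^2_{p,q}=H^p(\liep/K,\mathcal F^q)^* .
\end{equation}

\section{Critical points and acyclicity}\label{sec:acyclic}

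The following two theorems are the core of the paper. In the first, $\XX$ need not be
full.

\begin{theorem}[Vanishing Theorem]\label{thm:vanishing}
If $\etap$ has no critical value in $[a,b)$, then $\HH^{a,b}_p(\XX;\Pi)=0$ for all $p$
and all compact $K$-manifolds $\Pi$.
\end{theorem}

\begin{theorem}[Acyclicity Theorem]\label{thm:acyclic}
If $\XX$ is full and $\Cp\cap\{a\le\etap<b\}$ is tame, then $\HH^{a,b}_p(\XX)=0$ for all
$p>0$.
\end{theorem}

We prepare the proofs with three lemmas.

\begin{lemma}\label{lem:reduce}
\begin{enumerate}
\item $\HH_p(\XX;\Pi)=\bigoplus_Y\HH_p((K_Y,\liep,Y);\Pi)$, where $Y$ runs through
representatives of the $K$-orbits of components of $X$.
\item In the notation of Lemma~\ref{lem:localization},
\[
\bigl(\Lambda\otimes_R\HH_p(\XX;\Pi)\bigr)_\lieq\cong
\bigoplus_i\bigl(\Lambda\otimes_{R_E}\HH_p(\XX^{E_i};\Pi^{E_i})\bigr)_\lieq .
\]
\end{enumerate}
\end{lemma}

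\begin{proof}
Part (1) follows from (H3). The fixed point set $B^{E_i}$ is the set $B$ of the system
$\XX^{E_i}$. The filtration of $Q^{E_i}$ by the $Q_p^{E_i}$ is adapted to $\XX^{E_i}$,
because $(K/K^s)^{E_i}$ is a finite union of $K^{E_i}$-orbits. So
Lemma~\ref{lem:localization} gives an isomorphism of the localized $E^1$-complexes, and
(2) follows by flatness.
\end{proof}

\begin{lemma}\label{lem:center}
Let $X$ be connected, and let $\liep=\liec\oplus\liep_1$ be a $K$-stable orthogonal
decomposition with $X^\beta=X$ for all $\beta\in\liec$. Then $\etap-\eta_{\liep_1}$ is a
constant $c$, and there are isomorphisms of $H^*(BK)$-modules
\[
\HH_p^{a,b}(\XX;\Pi)\cong\HH_p^{a-c,\,b-c}((K,\liep_1,X);\Pi).
\]
\end{lemma}

\begin{proof}
The $\liec$-component of $\mup$ is a constant $\gamma$, which is fixed by $K$, and
$c=\frac12\norm\gamma^2$. Let $\Phi_1$ be the function of the smaller system. For
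$\beta_0\in\liec$ and $\beta_1\in\liep_1$ we have
\[
\Phi(x,\beta_0+\beta_1)=\Phi_1(x,\beta_1)+c-\tfrac12\norm{\beta_0-\gamma}^2 .
\]
By \eqref{eq:leray} we must show that restriction to $(\gamma+\liep_1)/K$ does not
change the cohomology of $\mathcal F^q$. The sheaves belonging to $B$, $B^a$ and $B^b$
form a short exact sequence (Theorem~\ref{thm:perfect}), so we may assume that
$b=\infty$. Then $B$ is compact and $\pi_!=\pi_*$. Moving $\beta_0$ linearly to $\gamma$
is an equivariant deformation retraction of $\liep$ onto $\gamma+\liep_1$. It does not
decrease $\Phi$, so it lifts to a deformation retraction of $B$. The second page of a
Leray spectral sequence is invariant under such compatible homotopies of base and total
space.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $s$ be a cell of dimension $p$ which spans $\lieb$. Let $T_0\subset U$ be a torus
which centralizes $\lieb$ and satisfies $\lieb\cap\im\lie t_0=0$. Then there is a
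$\beta\in s$ with $\dim T_\beta T_0\ge\dim T_0+p$.
\end{lemma}

\begin{proof}
The closure of $T_0\exp\im\lieb$ has only countably many subtori. So the
$\beta\in\lieb$ for which the inequality fails lie in countably many linear subspaces of
dimension less than $p$. By Baire's theorem and invariance of domain, these cannot
cover $s\cong\RR^p$.
\end{proof}

\begin{proof}[\textbf{Proof of the Vanishing Theorem \ref{thm:vanishing}}]
We use induction on $\dim\liep+\dim X$. By Lemma~\ref{lem:reduce}\,(1) we may assume
that $X$ is connected. By Lemma~\ref{lem:center} and induction we may assume that the
hypothesis of Lemma~\ref{lem:effective} holds. Let $K'$ be the group given there. A
filtration adapted to $(K',\liep,X)$ is adapted to $\XX$, and the complex $D_\bullet$ of
$\XX$ is obtained from that of $(K',\liep,X)$ by the functor $\DD_{K'}\to\DD_K$. We will
show that the latter complex has a contracting homotopy. This suffices, since every
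additive functor preserves such a homotopy. So we replace $K$ by $K'$. Now $\XX$ is full
and $K$ acts faithfully on $X\times\liep$.

First let $\Pi=\Pi_\gamma$ with $\gamma\in\liep$. If $\lieq\ne\lie m$, then the groups
$E_i$ are nontrivial. Since $X\times\liep$ is connected and the action is faithful,
$\dim\liep^{E_i}+\dim X^{E_i}<\dim\liep+\dim X$. By Lemma~\ref{lem:operations}\,(1) the
induction hypothesis applies to $\XX^{E_i}$. So Lemma~\ref{lem:reduce}\,(2) shows that
$\Lambda\otimes_R\HH_p(\XX;\Pi_\gamma)$ is supported at $\lie m$, and hence has finite
length.

In each cell $s$ of dimension $p$ choose $\beta=\beta(s)$ with $\dim T_\beta\ge p$
(Lemma~\ref{lem:generic}). By Lemmas~\ref{lem:terms} and \ref{lem:test}, $E^1_p$ is a sum
of modules $h_*^{K^\beta}(C'\times C)$, where $C'\times C$ is a compact manifold fixed
pointwise by $T_\beta$. Since $\XX$ is full, $T_\beta[2]$ is a central subgroup of
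$K^\beta$. Lemma~\ref{lem:duflot} gives $\depth E^1_p\ge p$. We apply
Lemma~\ref{lem:PS} to $(\Lambda\otimes_RE^1_\bullet)_{\lie m}$ and obtain
$\HH_p(\XX;\Pi_\gamma)=0$ for $p>0$. Thus \eqref{eq:ss} degenerates, and
$\HH_0(\XX;\Pi_\gamma)$ is its limit. There being no critical value in $[a,b)$, the set
$\{a\le\etap<b\}$ is equivariantly homeomorphic to $\etap^{-1}(a)\times[a,b)$, so this
limit is zero. Hence $E^1_\bullet$ is exact for $\Pi=\Pi_\gamma$.

We conclude as in Manin's identity principle \cite{Manin}. By (H2), the complex
$\Hom(M(\Pi_\gamma)[j],D_\bullet)$ is exact for all $\gamma$ and $j$. By
Lemma~\ref{lem:terms}, each $D_q$ is a direct summand of a finite sum of objects
$M(\Pi_\gamma)[j]$. So $\Hom(D_q,D_\bullet)$ is exact for every $q$. Let $\partial$ be
the differential of $D_\bullet$. Starting with $\rho_{-1}=0$, we can therefore solve
$\partial\rho_q=\mathrm{id}-\rho_{q-1}\partial$ successively for
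$\rho_q\colon D_q\to D_{q+1}$. This is the required contracting homotopy.
\end{proof}

\begin{proof}[\textbf{Proof of the Acyclicity Theorem \ref{thm:acyclic}}]
Suppose that the finitely generated module $\bigoplus_{p>0}\Lambda\otimes_R\HH_p(\XX)$ is
not zero, and let $\lieq$ be a minimal prime in its support. Its localization at $\lieq$
is nonzero and has finite length. Put $E=E(\lieq)$. By Lemma~\ref{lem:reduce}, this
localization is a direct sum of modules
\[
\bigl(\Lambda\otimes_{R_E}\HH_p(\mathcal Y)\bigr)_\lieq,\qquad p>0,\quad
\mathcal Y=(L,\liep^{E_i},Y),
\]
where $Y$ is a component of $X^{E_i}$ and $L$ is its stabilizer in $K^{E_i}$. We obtain a
contradiction by showing that all of them vanish. By the Vanishing Theorem and
Lemma~\ref{lem:operations}\,(1) we may assume that $Y$ meets $\Cp\cap\{a\le\etap<b\}$.

Consider the subspace
\[
\liec:=\{\gamma\in\liep: L\subset K^\gamma,\ Y\subset X^\gamma\}.
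\]
It lies in $\liep^{E_i}$ since $E_i\subset L$. For $\gamma\in\liec$ and
$\xi\in\liep^{E_i}$, the bracket $[\gamma,\xi]$ lies in the Lie algebra of $L$. Hence
$(\ad\gamma)^2\xi=0$, and so $[\gamma,\xi]=0$. Thus the closure $T_0$ of $\exp\im\liec$
is a torus which centralizes $L$ and $\liep^{E_i}$ and fixes $Y$ pointwise. It follows
that $\liep\cap\im\lie t_0=\liec$.

Every split involution $\eps\in E_i$ lies in $T_0$. Indeed, the component $Y'$ of
$X^\eps$ which contains $Y$ meets the tame set, so there is a $\gamma$ satisfying
\eqref{eq:tame} for $\eps$ and $Y'$. The group $L$ centralizes $\eps$ and stabilizes
$Y'$. Hence $\gamma\in\liec$ and $\eps\in T_\gamma\subset T_0$.

Let $\liep_1$ be the orthogonal complement of $\liec$ in $\liep^{E_i}$. By
Lemma~\ref{lem:center}, the modules $\HH_p(\mathcal Y)$ are the homology of a complex
$E^1_\bullet$ belonging to $(L,\liep_1,Y)$. Let $s\subset\liep_1$ be one of its cells, of
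dimension $p$. By Lemma~\ref{lem:generic} we can choose $\beta\in s$ such that
$T_1:=T_\beta T_0$ has dimension at least $\dim T_0+p$. We have $T_1=T_\xi$ for generic
$\xi\in\RR\beta+\liec$. So the involutions in $T_1$ are split, and they lie in $L$
because $\mathcal Y$ is full. By the preceding paragraph $E_i\cap T_1\subset T_0$.
Therefore
\[
A:=E_i\cdot T_1[2]\qquad\text{satisfies}\qquad\rk A\ge\rk E+p .
\]
The group $A$ is central in $L^\beta$ and acts trivially on $Y^\beta$. By
Lemmas~\ref{lem:terms} and \ref{lem:duflot}, the graded module
$N_p:=\Lambda\otimes_{R_E}E^1_p$ has depth at least $\rk E+p$.

By the Auslander--Buchsbaum formula, $N_p$ is zero or has projective dimension at most
$d-\rk E-p$. Since $\lieq$ has height at least $d-\rk E$, the same formula over
$\Lambda_\lieq$ gives $\depth(N_p)_\lieq\ge p$. The homology of $(N_\bullet)_\lieq$ in
positive degrees has finite length, so it vanishes by Lemma~\ref{lem:PS}.
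\end{proof}

\section{Surjectivity and Betti numbers}\label{sec:main}

Let $\XX$ be a full gradient system. We may assume that $X$ has pure dimension $n$. We
take $a=0$, so that $B^0$ projects onto $X$, and we use a filtration as constructed in
Section~\ref{sec:complex}.

\begin{theorem}\label{thm:sublevel}
Let $b>0$ and assume that $\Cp\cap\{\etap<b\}$ is tame. Then the restriction
$H_K^*(X)\to H_K^*(\{\etap<b\})$ is surjective, and its kernel is contained in
$\sum_\beta\ind_\beta(I_\beta)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:terms} the upper row of the commutative diagram
\[
\begin{array}{ccccccc}
\HH_0^{b,\infty}(\XX)&\longrightarrow&\HH_0^{0,\infty}(\XX)&\longrightarrow&
\HH_0^{0,b}(\XX)&\longrightarrow&0\\[2pt]
&&\big\downarrow&&\big\downarrow\\[2pt]
&&h_*^K(X)&\longrightarrow&h_*^K(\{\etap<b\})
\end{array}
\]
is exact. The vertical arrows are the edge homomorphisms of \eqref{eq:ss}, and by (H2)
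the lower row is the restriction in question. The right vertical arrow is bijective by
the Acyclicity Theorem. This proves surjectivity.

The left vertical arrow is surjective, since $0$ is a vertex and $B^0_0=X$. So the kernel
of the lower row is the image of $\HH_0^{b,\infty}(\XX)$. This image is the sum, over the
vertices $\beta$, of the images of
\[
h_*^{K^\beta}(B^b_\beta)\to h_*^{K^\beta}(X)\xrightarrow{\ \ind_\beta\ }h_*^K(X).
\]
A class which comes from $B^b_\beta$ vanishes on $X\setminus B^b_\beta$, and this set
contains $\{\mu^\beta\le0\}$.
\end{proof}

Now assume that $\Mp$ is tame, and let $b>0$ be smaller than every positive critical
value of $\etap$ (Lemma~\ref{lem:commuting}). Then $\Cp\cap\{\etap<b\}=\Mp$. The
gradient flow and continuity of sheaf cohomology give
$H_K^*(\{\etap<b\})=H_K^*(\Mp)$.

\begin{proof}[\textbf{Proof of the Surjectivity Theorem}]
The elements of $I_\beta$ vanish on $\Mp$, and $\ind_\beta$ commutes with restriction to
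$\Mp$. Hence $\ind_\beta(I_\beta)\subset\ker\kappa$. The rest is
Theorem~\ref{thm:sublevel}.
\end{proof}

\begin{proof}[\textbf{Proof of the Betti Number Theorem}]
For $c=0,b$ and $\beta\in\liea$ put
\[
f_c(\beta):=t^{-\dim K/K^\beta}P_t^{K^\beta}(X,X\setminus B^c_\beta).
\]
By Theorem~\ref{thm:perfect}, this is the sum of the series
$t^{m-\dim K/K^\beta}P_t^{K^\beta}(C)$, where $C$ runs through the $K^\beta$-orbits of
components of $X^\beta$ which lie in $B^c_\beta$, and $m$ is the index of $C$. By the
Acyclicity Theorem, $E^1_\bullet$ is a resolution of $H_K^*(\Mp)$, with $E^1_{p,q}$ in
cohomological degree $n-q$. Lemma~\ref{lem:terms}, (H2) and (H3) now give
\[
P_t^K(\Mp)=\int_{\liea/W}(f_0-f_b)\,d\chi .
\]
Here we integrate semialgebraically constructible functions against the Euler
characteristic $\chi$ with compact supports, which is $(-1)^p$ on an open $p$-cell.

We integrate first along the rays $\beta=r\theta$, where $r>0$ and $\norm\theta=1$. A
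component of $X^\theta$ on which $\mu^\theta$ has the value $v$ contributes to $f_c$ on
the set $\{r>0:rv-\frac12r^2\ge c\}$. For $c=0$ this set is empty or a half-open
interval, so $\chi=0$. Only the origin remains, and $\int f_0\,d\chi=P_t^K(X)$. For $c=b$
the set is a nonempty compact interval if $v\ge\sqrt{2b}$, and it is empty otherwise.
The same is true of $\{0<r\le1/\sqrt{2b}:rv\ge1\}$. Therefore
\[
\int_{\liea/W}f_b\,d\chi=\int_{\Omega/W}q_\beta(t)\,d\chi(\beta),
\]
where $\Omega\subset\liea$ is the closed ball of radius $1/\sqrt{2b}$.

On a cell $\sigma$ of our hyperplane arrangement, $K^\beta$ and
$X^\liea\cap\{\mu^\beta\ge1\}$ are constant. The proof of Lemma~\ref{lem:terms} shows
that $q_\beta(t)$ is constant there as well. An element of $W$ which stabilizes $\sigma$
fixes a point of this convex set, and hence all of it. So $\sigma$ injects into
$\liea/W$, and it remains to compute $\chi(\sigma\cap\Omega)$ for small $b$. If $\sigma$
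is bounded, we get $(-1)^{\dim\sigma}$. In general $\overline\sigma$ is a polyhedron
containing no line, so its bounded faces form a contractible complex. Since also
$\chi(\overline\sigma\cap\Omega)=1$, the numbers $\chi(\sigma'\cap\Omega)$ for the
unbounded faces $\sigma'$ of $\overline\sigma$ add up to $0$. By induction on the
dimension each of them is $0$.
\end{proof}

We point out two special cases. Both theorems have been proved for all full gradient
systems, so Example~\ref{ex:reallocus} gives the following.

\begin{corollary}\label{cor:reallocus}
Let $X=Z^\tau$ be the real locus of a compact Hamiltonian $U$-manifold, and assume that
$K=U^\phi$ acts freely on $X\cap\mu^{-1}(0)$. Then $H_K^*(X)$ surjects onto the
cohomology of $(X\cap\mu^{-1}(0))/K$. The kernel and the Betti numbers are given by the
formulas of the introduction.
\end{corollary}

\begin{corollary}
Let $V$ be a real representation of a real reductive algebraic group $G$ which acts
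freely on the semistable points of $\PP(V)$. Then $H^*(\quot{\PP(V)}G)$ is generated by
the characteristic classes of the principal $G$-bundle and the first Stiefel--Whitney
class of the tautological line bundle.
\end{corollary}

\begin{proof}
These classes generate $H_K^*(\PP(V))$, by the projective bundle theorem.
\end{proof}

\section{Morse equalities}\label{sec:morse}

We return to the K\"ahler setting, where the strata $S_\beta$ of \cite{HSS} are
available.

\begin{proof}[\textbf{Proof of the Morse equalities}]
For $c>0$ let $X_c$ be the union of the strata with $\frac12\norm\beta^2<c$. By
\cite[\S7]{HSS}, this is the open set of points whose descending gradient trajectory
enters $\{\etap<c\}$. So it is the increasing union of the images of $\{\etap<c\}$ under
the flow, and the two sets have the same equivariant cohomology. By
Theorem~\ref{thm:sublevel}, $H_K^*(X)\to H_K^*(X_c)$ is surjective. Hence so is
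$H_K^*(X_{c'})\to H_K^*(X_c)$ for $c'>c$. Thus the Thom--Gysin sequences of the
stratification break up into short exact sequences.
\end{proof}

\begin{example}\label{ex:flags}
Let $G=\GL_n(\RR)$, and let $X$ be any product of flag manifolds of $\RR^n$ and of
$\CC^n$. A split involution $\eps$ equals $\exp(\pi\im\gamma)$, where $\gamma\in\liep$ is
the orthogonal projection onto its $(-1)$-eigenspace. We have $X^\eps=X^\gamma$ and
$K^\eps=K^\gamma$. So all of $X$ is tame, and the Morse equalities hold.

For $X=\PP_1(\CC)$ with the traceless moment map, the strata are $\PP_1(\RR)$ and its
complement, as in \cite[\S9]{HSS}. The equality reads
\[
\frac{1+t^2}{(1-t)(1-t^2)}=\frac1{1-t^2}+t\cdot\frac1{(1-t)^2}.
\]
For the full group $\SL_2(\RR)$, the split involution $-1$ fixes $X$, but no torus
$T_\gamma\neq\{1\}$ does. Here $\Mp$ consists of two $K$-fixed points, and $\kappa$ is
not surjective in degree $0$. So tameness cannot be omitted.
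\end{example}

\begin{example}
Let $G=\PGL_2(\RR)$ and $X=\PP(\RR^2\otimes\RR^n)$, $n\ge2$. The quotient is the
Grassmannian of planes in $\RR^n$. There is one $W$-orbit of bounded cells with
$q_\beta\ne0$, namely a vertex. It contributes a copy of $\PP_{n-1}(\RR)$ of index $n$,
with $K^\beta\cong\FF$. We obtain the expected polynomial
\[
\frac{1-t^{2n}}{(1-t)(1-t^2)}-t^{n-1}\frac{1-t^n}{(1-t)^2}
=\frac{(1-t^n)(1-t^{n-1})}{(1-t)(1-t^2)} .
\]
\end{example}

\begin{example}
Fullness and the choice of coefficients are also essential. The group $\RR_{>0}$ acts on
$\PP_1(\RR)$, and at an interior level the free quotient consists of two points. The full
group $\RR^*$ acts on $\PP_2(\RR)$ with weights $0,1,1$. At an interior level the free
quotient is a circle, whereas $H^1_K(\PP_2(\RR);\mathbb Q)=0$.
\end{example}

In our last example the Surjectivity Theorem and the Betti Number Theorem apply,
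although the stratification is not perfect.

\begin{example}\label{ex:notperfect}
Let $G=(\RR^*)^2$ act on $X=\PP_3(\RR)$ with weights $w_0=(0,0)$, $w_1=(1,0)$,
$w_2=(0,1)$ and $w_3=(2,1)$. For a small $\delta>0$ let
\[
\mup([x])=\frac{\sum x_j^2w_j}{\sum x_j^2}-(3\delta,\delta).
\]
On $\Mp$ we have $x_0x_1\ne0$ and $(x_2,x_3)\ne0$, so $K=\{\pm1\}^2$ acts freely there.
The two highest strata are the coordinate points $e_2$ and $e_3$. They lie on a
projective line which $K$ fixes pointwise, so they have the same class in $H_K^3(X)$.
Hence the Gysin map $H_K^0(\{e_2,e_3\})\to H_K^3(X)$ is not injective, and the Morse
equalities fail.
\end{example}

\end{document}
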